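# Maximal End-Components and Parity Objectives of MDPs in a Linear Number of Symbolic Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic symbolic algorithms for Markov decision processes with $n$ vertices. The first computes the maximal end-component (MEC) decomposition with $O(n)$ symbolic operations. The second computes the almost-sure winning set of a parity objective with $d$ priorities with $O(n+d)$ symbolic operations. Both use $O(1)$ symbolic space. The previous bound for both problems was $\widetilde O(n^{2-\epsilon})$ operations and $\widetilde O(n^{\epsilon})$ space, for $0<\epsilon\le 1/2$. We also show that both problems require $\Omega(n)$ operations.

## 1 Introduction

Markov decision processes (MDPs) model systems that combine nondeterministic choices with random ones. Their qualitative analysis rests on the MEC decomposition, which plays the role that strongly connected components (SCCs) play for graphs. We determine the number of symbolic operations needed to compute it.

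*Symbolic model and algorithms.* The state spaces that arise in verification are usually too large to list. A symbolic algorithm therefore manipulates whole sets of vertices and edges, through set operations and through predecessor and successor operations. Its time is the number of these operations, and its space is the number of sets it holds at once. We use the model of Svozil's thesis [16, Section 2.6].

*Previous results and open question.* The classical MEC algorithm [9, 10] repeats an SCC decomposition up to $n$ times, and each decomposition takes $O(n)$ operations [14, 15]. Chatterjee et al. [8] improved this for sparse MDPs. The closest work to ours is by Chatterjee, Dvořák, Henzinger and Svozil [6], [16, Chapter 8], who gave the first subquadratic bound for all MDPs and asked whether $\widetilde O(n^{1.5})$ can be improved. The later algorithm of Bansal and Singh [1] is fast in experiments but quadratic in the worst case.

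| Reference | MEC operations | Parity operations | Symbolic space |
|---|---|---|---|
| [9, 10, 15] | $O(n^2)$ | $O(n^2d)$ | $O(\log n)$ |
| [8] | $O(n\sqrt{\lvert E\rvert})$ | $O(nd\sqrt{\lvert E\rvert})$ | $O(\sqrt{\lvert E\rvert})$ |
| [6, 16] | $\widetilde O(n^{2-\epsilon})$ | $\widetilde O(n^{2-\epsilon})$ | $\widetilde O(n^{\epsilon})$ |
| This paper | $O(n)$ | $O(n+d)$ | $O(1)$ |

*Our contributions.* All our bounds are deterministic and hold in the worst case.

1. The MEC decomposition takes $O(n)$ operations and $O(1)$ symbolic space (Theorem 9). There is thus no trade-off between time and space.
2. Almost-sure parity takes $O(n+d)$ operations and $O(1)$ symbolic space (Theorem 13). This also avoids the factor $\log d$ in the reduction from parity to MECs used in [6, 16].
3. Both problems need $\Omega(n)$ operations (Theorem 14).

Like the algorithm of [6, 16], ours operate on sets of edges, and they do so more extensively. They hold $O(1)$ edge sets and $O(\log n)$ vertex sets. We reach constant space by storing the vertex sets inside one more edge set.

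*Technical contributions.* We follow Chatterjee and Henzinger [7] in repeatedly removing bottom SCCs, guessing their size by doubling, and looking only at vertices of low degree. The new ingredient is a way to find a bottom SCC with $k$ vertices in $O(k)$ amortized operations. It has three parts.

- We give short names to the few vertices at which a new bottom SCC can have appeared. This uses the hash functions of Fredman, Komlós and Szemerédi [13], all tested at once.
- We spread these names along a single breadth-first search. Pipelining the bits of names is known from distributed computing [4].
- We grow and merge the resulting cells in parallel, in the manner of the algorithms of Borůvka [3] and Edmonds [11].

For parity objectives we add the smaller-half technique [2, 12]. We remove its logarithmic factor by letting disjoint subproblems share their long searches.

## 2 Preliminaries

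*MDPs.* An MDP has a graph $G=(V,E)$ whose vertices are partitioned into player-1 vertices and random vertices. The values of the transition probabilities do not matter here. We allow self-loops. Let $n=|V|$ and $\lambda=\lceil\log n\rceil$, with logarithms to base 2. We assume that $n$ exceeds a suitable constant, since smaller inputs take $O(1)$ operations.

*End-components.* A set $X$ is *stable* if each of its vertices has a successor in $X$, and each of its random vertices has all its successors in $X$. An *end-component* (EC) is a nonempty stable set that induces a strongly connected graph. A MEC is a maximal EC, and distinct MECs are disjoint. These are the non-trivial MECs of [16]; the remaining vertices can be listed with $O(n)$ operations.

A *bottom SCC of $U$* is an SCC of $G[U]$ that no edge of $G[U]$ leaves. If $U$ is stable, its bottom SCCs are ECs.

Let $\mathrm{Trim}(X)$ be the largest stable subset of $X$. It contains every EC that lies in $X$. It is computed with $O(1+|X\setminus\mathrm{Trim}(X)|)$ operations by repeatedly deleting all vertices that violate stability.

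*Objectives.* Given priorities $p:V\to\{0,\dots,d-1\}$, the parity objective asks that the least priority seen infinitely often be even. An EC is *good* if its least priority is even. We use two standard facts [9, 10].

- **(F1)** The almost-sure winning set for reaching $F$ is the largest $X\supseteq F$ such that every vertex of $X$ reaches $F$ in $G[X]$ and every random vertex of $X\setminus F$ has all its successors in $X$.
- **(F2)** The almost-sure winning set for parity equals the one for reaching the union of the good ECs.

*Symbolic model.* A *set* is a subset of $V$ or a *relation*, that is, a subset of $V\times V$. Each of the following counts as one symbolic operation:

- $\cup,\cap,\setminus,\times$, and the tests $\subseteq$ and $=$;
- $\mathrm{Pre}_R(X)$ and $\mathrm{Post}_R(X)$, the predecessors and successors of $X$ under a relation $R$;
- the cardinality of a vertex set $X$, and $\mathrm{Pick}(X)$, which returns an arbitrary vertex of $X$.

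Picked vertices can be kept in ordinary memory and used as singletons. Priorities are given by the sets $\{v:p(v)\ge i\}$. The input does not count towards the space, and MECs are output one at a time.

*Functions.* We store a function $a:W\to\{0,1\}^\ell$ as the sets $a_1,\dots,a_\ell$ of vertices whose respective bit is 1, most significant bit first. Vertexwise sums and minima then take $O(\ell)$ operations. So does the relation
$$\mathrm{Eq}(a,b)=\{(u,w)\in W\times W: a(u)=b(w)\},$$
which we get from $W\times W$ by removing $a_j\times(W\setminus b_j)$ and $(W\setminus a_j)\times b_j$ for each $j$.

We first enumerate $V$ with Pick, and let $\mathrm{id}(v)\in\{0,\dots,n-1\}$ be the position of $v$. The set for the bit of weight $2^j$ is a union of $O(n/2^j)$ intervals of this enumeration. Each interval is the difference of two prefixes, so keeping one earlier prefix per bit we build $\mathrm{id}$ with $O(n)$ operations.

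## 3 Algorithmic Tools

Every procedure in this section holds $O(1)$ relations and $O(\log n)$ vertex sets.

### 3.1 Degree Counters

We keep a counter $\mathrm{ct}(v)$ for every vertex. The operation $\mathrm{Dec}(X)$ decrements the counters on $X$, which must be positive. We use redundant digits with delayed borrows, a well-known device for counters (see, e.g., [17]).

**Lemma 1.** Given $m\le 2^\lambda$ sets one at a time, $O(m+\lambda^2)$ operations initialize $\mathrm{ct}(v)$ to the number of them that contain $v$. Afterwards, any $N$ calls to Dec take $O(N)$ operations. At any time, for $1\le i\le\lambda$, we obtain in $O(1)$ operations a set $\mathrm{Low}_i$ with
$$\{v:\mathrm{ct}(v)\le 2^i\}\subseteq \mathrm{Low}_i\subseteq\{v:\mathrm{ct}(v)<2^{i+3}\}.$$

*Proof.* Insert the given sets with weight 1. Whenever three sets have the same weight, replace them by their vertexwise sum bit and a carry of twice the weight. Each replacement lowers the number of sets, so there are at most $m$ replacements. One final addition gives the counters in binary.

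We convert to a representation $\mathrm{ct}(v)=\sum_j c_j2^j$ with digits in $\{0,\dots,4\}$. Start with $r=\mathrm{ct}(v)$. For $j=0,1,\dots,\lambda+1$, let $c_j=r$ if $r\le4$, and otherwise let $c_j\in\{3,4\}$ have the parity of $r$. Then replace $r$ by $(r-c_j)/2$. This takes $O(\lambda^2)$ operations. Call the highest nonzero position the *top*. Every digit below the top is now at least 3.

The $t$-th call $\mathrm{Dec}(X)$ subtracts 1 from $c_0$ on $X$. It then *refills* each position $j\le\lambda$ with $2^{j+1}\mid t$, in increasing order: wherever $c_j\le2$ and $c_{j+1}\ge1$, it adds 2 to $c_j$ and subtracts 1 from $c_{j+1}$. In $N$ calls there are at most $N$ refills, each taking $O(1)$ operations.

We show by induction over time that digits below the top stay positive. The top never rises. So if $j$ is below the top now, it was so at its last refill, or at the initialization if it has had none. After that event $c_j\ge3$, by the induction hypothesis. Between consecutive refills of $j$, the digit $c_j$ is decremented at most twice. Hence $c_j\ge1$.

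In particular, $c_0\ge1$ whenever the counter is positive, so Dec is well defined. Let $\mathrm{Low}_i=\{v:c_{i+1}=0\}$. This set contains all vertices with $\mathrm{ct}(v)\le2^i$. On it all higher digits vanish too, so $\mathrm{ct}(v)\le4(2^{i+1}-1)$. ∎

### 3.2 Short Names

An *$\ell$-bit naming* of $K\subseteq V$ is an injective function $K\to\{0,1\}^\ell$.

**Lemma 2.** After $O(n)$ operations of preprocessing, for any nonempty $K$ we can compute an $\ell$-bit naming with $\ell=O(\min\{|K|^{1/9},\lambda\})$ in $O(\ell)$ operations.

*Proof.* Let $s=|K|$. If $s>\lambda^9$, use $\mathrm{id}$. Otherwise we use the family $\mathcal H$ of [13]. It consists of the functions
$$h(v)=(a\cdot\mathrm{id}(v)\bmod q)\bmod 2^\ell,$$
where $q$ is one of the first $\lambda^{19}$ primes, $1\le a<q$, and $1\le\ell\le\lambda$.

For $\ell=\lceil2\log s\rceil+1$, some $h\in\mathcal H$ is injective on $K$. Indeed, the product of the pairwise differences of the identifiers in $K$ is less than $2^{\lambda s^2}$. So some admissible prime $q$ divides none of these differences. For this $q$, two given vertices of $K$ collide for at most $2(q-1)/2^\ell$ values of $a$. Since $\binom s2\cdot2(q-1)/2^\ell<q-1$, some $a$ causes no collision.

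It remains to find such an $h$ quickly. In the preprocessing, pick distinct vertices to serve as addresses $[h]$, $[h,j]$ and $[h,b,j]$, for $h\in\mathcal H$, $1\le j\le\lambda$ and $0\le b<q$. Only polylogarithmically many are needed. Build the relations
$$
\begin{aligned}
T_c&=\{(v,[h,h(v),j]):\text{bit $j$ of }\mathrm{id}(v)\text{ is }c\}\qquad(c=0,1),\\
T_2&=\{([h,b,j],[h])\},\\
T_3&=\{(v,[h,j]):\text{bit $j$ of }h(v)\text{ is }1\}.
\end{aligned}
$$
Each is a union of polylogarithmically many products of a vertex set with an address. Each of these vertex sets is computed by vertexwise arithmetic on $\mathrm{id}$, with polylogarithmically many operations. Also store, for each $\ell$, the set $H_\ell$ of addresses $[h]$ with parameter $\ell$.

Two vertices are distinct exactly when their identifiers differ in some bit. Therefore $h$ is not injective on $K$ exactly when $[h]$ lies in
$$\mathrm{Post}_{T_2}\bigl(\mathrm{Post}_{T_0}(K)\cap\mathrm{Post}_{T_1}(K)\bigr).$$
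Pick an address $[h]\in H_\ell$ outside this set. Bit $j$ of the naming is $K\cap\mathrm{Pre}_{T_3}(\{[h,j]\})$. ∎

### 3.3 Spreading Names

**Lemma 3.** Let $K\subseteq U$ have an $\ell$-bit naming, and let $W$ be the set of vertices with a path of length at most $k$ to $K$ in $G[U]$. With $O(k+\ell^2)$ operations we can compute $W$ and a function $\chi:W\to\{0,1\}^\ell$ that extends the naming, such that every $v\in W$ reaches the vertex of $K$ named $\chi(v)$ in $G[U]$.

*Proof.* A backward search from $K$ produces the layers $L_0=K,L_1,\dots,L_k$. During it we accumulate the relation $A$ of edges from $L_r$ to $L_{r-1}$, for all $r$. We also accumulate the sets $M_b=\bigcup_{r\equiv b\ (\mathrm{mod}\ \ell)}L_r$. For $v\in W\setminus K$, define $\chi(v)$ as the maximum of $\chi$ over the $A$-successors of $v$. This function has the required properties, and we compute it as follows.

Let $Y_0=\emptyset$. For $\tau=1,\dots,k+\ell$, perform
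$$
\begin{aligned}
P&\leftarrow\mathrm{Pre}_A(Y_{\tau-1}),\\
A&\leftarrow A\setminus\bigl(P\times(V\setminus Y_{\tau-1})\bigr),\\
Y_\tau&\leftarrow P\cup\{v\in K:\tau\le\ell\text{ and bit $\tau$ of the name of $v$ is }1\}.
\end{aligned}
$$
We claim that after round $\tau$ the following hold for $v\in L_r$ and $j=\tau-r$.

- (a) We have $v\in Y_\tau$ if and only if $1\le j\le\ell$ and bit $j$ of $\chi(v)$ is 1.
- (b) An original edge $(v,u)$ of $A$ survives if and only if $\chi(u)$ and $\chi(v)$ agree on all bits of index at most $j$.

This is clear for $r=0$. For $r\ge1$ we use induction on $\tau$. By (a), the set $Y_{\tau-1}$ records bit $j$ on $L_{r-1}$. So nothing happens at $v$ unless $1\le j\le\ell$. In that case, by (b), the successors that survive so far are those that agree with $\chi(v)$ before bit $j$. Since $\chi(v)$ is the maximum, its bit $j$ is 1 exactly when one of them lies in $Y_{\tau-1}$. This proves (a). The update of $A$ then removes exactly those that disagree on bit $j$, which proves (b).

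We keep only the latest $Y_\tau$ and the unions $X_b=\bigcup_{\tau\equiv b\ (\mathrm{mod}\ \ell)}Y_\tau$. By (a),
$$\chi_j=\bigcup_{b=0}^{\ell-1}\bigl(M_b\cap X_{(b+j)\bmod\ell}\bigr).$$
Evaluating this for all $j$ takes $O(\ell^2)$ operations. ∎

### 3.4 Growing and Merging Cells

A *configuration* in $U$ consists of sets $S\subseteq W\subseteq U$ and a labeling $\chi:W\to\{0,1\}^\ell$. A *cell* is a nonempty set of all vertices with a given label. The *core* of a cell is its intersection with $S$. We require:

> (∗) Every core is nonempty, and every vertex of a cell reaches every vertex of its core in $G[U]$.

Let $Q=\mathrm{Eq}(\chi,\chi)$. A core is *closed* if no edge of $G[U]$ leaves it. By (∗), a closed core is a bottom SCC of $U$. The union of the closed cores is
$$Z=S\setminus\mathrm{Post}_Q\Bigl(S\cap\bigl(\mathrm{Pre}_E(U\setminus S)\cup\mathrm{Pre}_{E\setminus Q}(U)\bigr)\Bigr).$$

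Let $\sigma=\ell^2$. An *epoch* has two phases.

1. **Grow.** Repeat $\sigma$ times: $S\leftarrow S\cup\mathrm{Post}_{E\cap Q}(S)$.
2. **Merge.** An *exit* of a cell $D$ is an edge from its core to another cell. Let $f(D)$ be the cell with the largest label entered by an exit of $D$, or $D$ itself if it has no exit. Each weakly connected component of the map $f$ contains exactly one cycle, possibly a fixed point. The component becomes one cell, whose core is the union of the cores on its cycle.

**Lemma 4.** An epoch preserves (∗) and takes $O(\sigma)$ operations. Every bottom SCC $C$ of $U$ with $C\subseteq W$ is a closed core from epoch $\lceil|C|/\sigma\rceil+\lceil\log\sigma\rceil$ onwards.

*Proof. Invariant.* Growing adds to a core only successors of that core. Every vertex of $D$ reaches $f(D)$, and hence every vertex of the core of $f(D)$. So it reaches all cores on the cycle of its component. Both phases therefore preserve (∗).

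*Operations.* Growing takes $O(\sigma)$ operations. We store a map from cells to cells as a label-valued function on $W$ that is constant on each cell.

To compute $f$, let $R=(E\setminus Q)\cap(S\times W)$ be the set of exits. Let $N=W\setminus\mathrm{Post}_Q(\mathrm{Pre}_R(W))$ be the union of the cells without an exit. For $j=1,\dots,\ell$, perform
$$Y\leftarrow\mathrm{Post}_Q(\mathrm{Pre}_R(\chi_j)),\qquad R\leftarrow R\setminus\bigl(Y\times(W\setminus\chi_j)\bigr),\qquad f_j\leftarrow Y\cup(N\cap\chi_j).$$
This selects the largest label bit by bit.

If $g$ maps cells to cells and $y$ is constant on cells, then bit $j$ of $y\circ g$ is $\mathrm{Pre}_{\mathrm{Eq}(g,\chi)}(y_j)$. So a composition takes $O(\ell)$ operations. We now use pointer jumping. Starting from $(g,\mu)=(f,\chi)$, repeat $\ell$ times
$$(g,\mu)\leftarrow\bigl(g\circ g,\ \min(\mu,\mu\circ g)\bigr).$$
There are at most $2^\ell$ cells. Hence the image of the final $g$ consists exactly of the cells on cycles, and $\mu\circ g$ assigns to every cell the least label on its cycle. The new configuration has $S\cap\mathrm{Post}_{\mathrm{Eq}(g,\chi)}(W)$ in place of $S$, and the labeling $\mu\circ g$. The merge takes $O(\ell^2)$ operations.

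*Progress.* Once $C$ is a core, it neither grows nor has an exit, so it remains a core. Suppose that $C$ is still not a core at the end of some epoch. By (∗), the core of every cell that meets $C$ lies in $C$, and so is a proper subset of $C$ throughout the epoch. Let $\gamma$ be the least size of such a core at the start of the epoch.

Let $D$ be a cell that meets $C$. Suppose some growth step adds nothing to its core. Then the later steps add nothing either. As $C$ is strongly connected, some edge leads from the core to another vertex of $C\subseteq W$, and this edge must be an exit. So either $D$ has an exit, or its core has gained at least $\sigma$ vertices.

The map $f$ sends cells that meet $C$ to cells that meet $C$. A new cell that meets $C$ therefore has one of two kinds of core:

- the core of a single cell without an exit, of size at least $\gamma+\sigma$;
- a union of at least two cores inside $C$, of size at least $2\gamma$.

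The least size thus rises to at least $\min\{\gamma+\sigma,2\gamma\}$. After $\lceil\log\sigma\rceil$ such epochs it is at least $\sigma$. After $\lceil|C|/\sigma\rceil$ more it would exceed $|C|$, which is impossible. ∎

**Lemma 5.** Let $K\subseteq U$ have an $\ell$-bit naming. There is a procedure $\mathrm{Search}(U,K,k)$ that takes $O(k+\ell^3)$ operations and finds a family of bottom SCCs of $U$. The family includes every bottom SCC that meets $K$ and has at most $k$ vertices. Its members can be listed with $O(1)$ operations each.

*Proof.* Lemma 3 gives a configuration with $S=K$ that satisfies (∗). Every bottom SCC that meets $K$ and has at most $k$ vertices lies in $W$. Run $\lceil k/\sigma\rceil+\lceil\log\sigma\rceil$ epochs and return $Z$ and $Q$. Lemma 4 gives correctness and the operation bound. To list a member, pick $v\in Z$ and take $Z\cap\mathrm{Post}_Q(\{v\})$. ∎

## 4 Symbolic MEC Decomposition

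### 4.1 Algorithm Description

We maintain a shrinking set $U$, and counters with $\mathrm{ct}(v)$ equal to the number of successors of $v$ in $U$. The counters are initialized from the sets $\mathrm{Pre}_E(\{x\})$, for $x\in U$. To *erase* a vertex $x$ that has left $U$, we call $\mathrm{Dec}(\mathrm{Pre}_E(\{x\}))$.

The procedure $\mathrm{Probe}(i)$ looks for bottom SCCs with at most $2^i$ vertices. Let $U^{(i)}$ be the value of $U$ at the previous call to $\mathrm{Probe}(i)$. The set of *candidates* is
$$
K=\begin{cases}U\cap\mathrm{Low}_i&\text{in the first call},\\ U\cap\mathrm{Low}_i\cap\mathrm{Pre}_E(U^{(i)}\setminus U)&\text{in later calls}.\end{cases}
$$
The probe sets $U^{(i)}\leftarrow U$. If $K\ne\emptyset$, it names $K$ by Lemma 2 and runs $\mathrm{Search}(U,K,2^i)$.

**Algorithm 1 (MEC decomposition).**

1. Let $U=\mathrm{Trim}(V)$, and initialize the counters and the tables of Lemma 2.
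2. While $U\neq\emptyset$:
   - (a) Call $\mathrm{Probe}(1),\mathrm{Probe}(2),\dots$ until one of them finds a bottom SCC.
   - (b) Output all SCCs found by that probe, and let $Z$ be their union.
   - (c) Replace $U$ by $\mathrm{Trim}(U\setminus Z)$, and erase the removed vertices one by one.

### 4.2 Correctness

**Lemma 6.** Suppose that every SCC with at most $2^i$ vertices found by $\mathrm{Probe}(i)$ is removed from $U$ before the next call to $\mathrm{Probe}(i)$. Then every call to $\mathrm{Probe}(i)$ finds all bottom SCCs of $U$ with at most $2^i$ vertices.

*Proof.* Let $C$ be such an SCC. By Lemma 5 it suffices to show that $C$ meets $K$. Each vertex of $C$ has at most $2^i$ successors in $U$, so $C\subseteq\mathrm{Low}_i$. This settles the first call.

In a later call, $C$ was not a bottom SCC of $U^{(i)}$, since otherwise it would have been found, by induction, and removed. But $C$ was strongly connected. So some edge leads from $C$ into $U^{(i)}\setminus U$, and its tail is a candidate. ∎

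**Proposition 7 (Correctness).** Algorithm 1 outputs exactly the MECs.

*Proof.* By Lemma 6, step (a) ends at level $\lambda$ at the latest. We maintain that $U$ is stable, contains every MEC not yet output, and is disjoint from the others.

A bottom SCC $C$ of $U$ is an EC. The MEC that contains $C$ lies in $U$ and is strongly connected, so it equals $C$. The remaining MECs lie in $U\setminus Z$ and survive the trimming. At the end $U$ is empty, so every MEC has been output. ∎

### 4.3 Symbolic Operations Analysis

**Lemma 8.** A call to $\mathrm{Probe}(i)$ takes $O(2^i)$ operations plus a *surcharge*. The surcharge of a first call is $O(\lambda^3)$. The surcharges of all later calls, over all levels, sum to $O(n)$.

*Proof.* By Lemmas 2 and 5, the call takes $O(2^i+\min\{|K|^{1/3},\lambda^3\})$ operations. We have $|K|^{1/3}\le2^i+|K|/4^i$, as is seen by comparing $|K|$ with $8^i$. So a later call has surcharge $O(|K|/4^i)$.

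Suppose $v$ is a candidate in a later call of level $i$. Then its out-degree in $G[U]$ is less than $2^{i+3}$, and it has dropped since the previous call of level $i$. Degrees never rise, so this happens at most $2^{i+3}$ times for each $v$. The surcharges sum to $O\bigl(\sum_i n\,2^{i+3}/4^i\bigr)=O(n)$. ∎

Consider an iteration of Algorithm 1 that ends at level $i$. If $i>1$, the probe of level $i-1$ found nothing. By Lemma 6, every bottom SCC then has more than $2^{i-1}$ vertices. In all cases $|Z|\ge2^{i-1}$.

Apart from surcharges, the probes of this iteration thus take $O(2^i)=O(|Z|)$ operations. Listing, trimming and erasing take $O(1)$ amortized operations per removed vertex. The surcharges sum to $O(n+\lambda^4)$, and the initialization takes $O(n)$ operations. The total is $O(n)$.

### 4.4 Symbolic Space

The algorithm holds $O(1)$ relations and $r=O(\log n)$ vertex sets $X_1,\dots,X_r$. Pick distinct vertices $a_1,\dots,a_r$ and store only the relation
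$$R=\bigcup_j\{a_j\}\times X_j.$$
We read $X_j$ as $\mathrm{Post}_R(\{a_j\})$. We overwrite it by removing $\{a_j\}\times V$ from $R$ and adding the new product. Both take $O(1)$ operations.

**Theorem 9.** The MEC decomposition of an MDP with $n$ vertices can be computed deterministically with $O(n)$ symbolic operations and $O(1)$ symbolic space.

## 5 Symbolic Qualitative Analysis of Parity Objectives

### 5.1 Almost-Sure Reachability

**Corollary 10.** The almost-sure winning set for reaching $F$ can be computed with $O(n)$ operations and $O(1)$ symbolic space.

*Proof.* Assume $F\ne\emptyset$. Turn the vertices of $F$ into player-1 vertices and add the edges $F\times V$. The sets $X$ that satisfy the conditions in (F1) are exactly the ECs of the new MDP that contain $F$. So the winning set is the MEC that contains $F$, and Theorem 9 applies. ∎

### 5.2 Algorithm Description

Enumerate the vertices by nondecreasing priority. Build the resulting strict order $\prec$ as a relation, by adding for each new vertex $v$ the product of the earlier vertices with $\{v\}$. Also compute the set of vertices of even priority. This takes $O(n+d)$ operations. The $\prec$-least vertex of a set $U$ is then the only element of $U\setminus\mathrm{Post}_\prec(U)$.

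We maintain a set $F$, initially empty, and a family of disjoint stable sets called *parts*, initially just $\mathrm{Trim}(V)$. They satisfy:

> (I) All vertices of $F$ are almost-sure winning, and every good EC meets $F$ or lies in a part.

Let $U$ be a nonempty part with $\prec$-least vertex $t$. We use three rules.

- **(R1)** If $p(t)$ is odd, replace $U$ by $\mathrm{Trim}(U\setminus\{t\})$.
- **(R2)** If $p(t)$ is even and all vertices reach $t$ in $G[U]$, add $U$ to $F$ and drop the part.
- **(R3)** Let $X_1,\dots,X_r\subseteq U$ be disjoint. Suppose that each $X_j$ has no outgoing edge or no incoming edge in $G[U]$. Replace $U$ by the sets $\mathrm{Trim}(X_j)$ and $\mathrm{Trim}(U\setminus\bigcup_jX_j)$.

Fix the parameters
$$\sigma=\lambda^2,\qquad k_0=2^{\lfloor4\log\lambda\rfloor}\in(\lambda^4/2,\lambda^4],\qquad k_1=\lambda^5.$$
A set is *tiny* if it has at most $k_1$ vertices.

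*Generations.* The algorithm runs in generations $m=2^\lambda,2^{\lambda-1},\dots$, as long as there are parts to process. The parts processed in generation $m$ are its *instances*, and each has at most $m$ vertices. The first generation has the single instance $\mathrm{Trim}(V)$.

To *store* a set $X$ means to put $\mathrm{Trim}(X)$ aside. It is kept for the final phase if $X$ is tiny, and for the next generation otherwise. Sets stored in generation $m$ will have at most $m/2$ vertices. Consequently there are at most $\lambda$ generations, each has at most $n/k_1$ instances, and each has $m>k_1\ge2k_0$.

Let $J$ relate two vertices if they are in the same instance at the start of the generation. During the generation we use the edge set $E'=E\cap J$ in place of $E$. Instances are stable, so no edge from one of their random vertices is lost. For a set $X$, let
$$\mathrm{First}(X)=X\setminus\mathrm{Post}_{J\cap\prec}(X).$$
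This selects one vertex of $X$ from every instance that $X$ meets.

Start with $X$ the union of the instances. Repeatedly feed $\mathrm{Pre}_{E'}(\mathrm{First}(X))$ to Lemma 1 and remove $\mathrm{First}(X)$ from $X$. After at most $m$ repetitions, the degree counters of all instances are initialized.

*Processing an instance.* Each instance $U$ has its own sequence of probes and repeats the following step. A bottom SCC is *light* if it has at most $m/2$ vertices. Every vertex that leaves $U$ is erased at once, unless stage 4 declares it pending.

**Algorithm 2 (one step on an instance $U$).**

1. Apply (R1) as long as possible. If $|U|\le m/2$, store $U$ and end the instance. Otherwise let $t$ be the $\prec$-least vertex, and let $B$ be the set of vertices that reach $t$ in $G[U]$.
2. *Short search.* For $i=1,\dots,\log k_0$, call $\mathrm{Probe}(i)$. If it finds light SCCs, go to stage 4 with all of them. Otherwise run $2^i$ steps of the backward search from $t$. If this search has terminated, go to stage 4 with $B$.
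3. *Long search.* Take the configuration $S=W=U$, $\chi=\mathrm{id}$. Alternate one epoch with $\sigma$ steps of the backward search from $t$. Stop with a light closed core as soon as there is one, or with $B$ as soon as the backward search has terminated.
4. *Cut.* The *pieces* of the step are chosen as follows.
   - If light SCCs were found, they are the pieces.
   - If $B=U$ was found, the piece is $U$. Apply (R2) and end the instance.
   - If $B\ne U$ was found, the piece is $U\setminus B$ if $|U\setminus B|\le m/2$, and $B$ otherwise.

   In the first and third case, apply (R3), store the pieces, and continue with the trimmed remainder as $U$. The vertices of non-tiny pieces become *pending*. They must be erased before the next step begins.

Rule (R3) applies because no edge of $G[U]$ leaves a bottom SCC or $U\setminus B$, and none enters $B$. The stored pieces have at most $m/2$ vertices because $|U|\le m$. The hypothesis of Lemma 6 holds because $2^i\le k_0\le m/2$.

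Two disjoint subsets of $U$ cannot both have more than $m/2$ vertices. So at most one bottom SCC is not light, and it is skipped with $O(1)$ operations.

*Sharing the long work.* An instance *waits* while it is in a long search or has pending vertices. We run the instances one after another, each until it ends or waits. When all remaining instances wait, we perform a *joint round*:

- On the union of the instances that are in a long search, run one epoch and $\sigma$ backward steps.
- Repeat $\sigma$ times: let $X$ be the result of applying First to the pending vertices, call $\mathrm{Dec}(\mathrm{Pre}_{E'}(X))$, and mark $X$ as erased.

We then inspect each waiting instance with $O(1)$ operations, and resume those whose wait is over.

No edge of $E'$ joins two instances, and different instances use different labels. So a joint round acts on each instance as if that instance were alone. In particular, each $X$ above has at most one vertex per instance, so the counters are decremented correctly. A joint round takes $O(\sigma)$ amortized operations, whatever the number of instances.

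*Final phase.* Let $T$ be the union of the parts kept for the final phase, and keep only the edges within these parts. While $T\ne\emptyset$, do the following.

1. Run $\mathrm{Search}(T,T,k_1)$ with the naming $\mathrm{id}$. It finds all bottom SCCs of $T$, and returns $Z$ and $Q$.
2. Let $X=Z\setminus\mathrm{Post}_{Q\cap\prec}(Z)$ be the set of their $\prec$-least vertices.
3. Add the vertices of $X$ with even priority to $F$, and replace $T$ by $\mathrm{Trim}(T\setminus X)$.

Finally, return the almost-sure winning set for reaching $F$, using Corollary 10.

### 5.3 Correctness and Number of Symbolic Operations

**Proposition 11 (Correctness).** The algorithm returns the almost-sure winning set of the parity objective.

*Proof.* We check that (I) is preserved.

- In (R1), no good EC inside $U$ contains $t$.
- In (R2), every bottom SCC of $U$ contains $t$, so $t$ lies in a good EC. By (F1), player 1 reaches $t$ almost surely from every vertex of $U$.
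- In (R3), an EC inside $U$ is strongly connected, so it lies in some $X_j$ or avoids all of them.
- In the final phase, a vertex $x\in X$ of even priority lies in a good EC, namely its bottom SCC. A good EC in a part that contains some $x\in X$ lies in the bottom SCC of $x$. Hence $p(x)$ is its least priority, and $x$ is added to $F$. All other good ECs in the parts survive the trimming.

At the end no parts remain. So $F$ consists of winning vertices and meets every good EC. Within an EC, player 1 reaches any chosen vertex almost surely, by (F1). The claim follows from (F2). ∎

**Proposition 12 (Symbolic operations).** The algorithm takes $O(n+d)$ operations.

*Proof.* Consider a step that passes stage 1. Let $\rho$ be the minimum of $|B|$ and the sizes of all light bottom SCCs of $U$.

*Every piece of the step has at least $\rho$ vertices.* This is clear for a light SCC, for $B$, and for $U$. If $U\setminus B$ is the piece, then it contains a bottom SCC of $U$, and this SCC is light.

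*The searches stop in time.* If the short search passes level $i$, then $\rho>2^i$. This follows from Lemma 6 and from the fact that each backward step before termination adds a vertex. So the short search takes $O(\min\{\rho,k_0\})$ operations apart from surcharges.

A long search starts only if $\rho>k_0$. Setting it up takes $O(\lambda)=O(k_0)$ operations. By Lemma 4 it lasts at most $\lceil\rho/\sigma\rceil+\lceil\log\sigma\rceil=O(\rho/\sigma)$ joint rounds.

We now add up the costs.

1. *Discarded vertices.* A vertex removed by (R1) or by trimming never returns. These vertices cost $O(n)$ in total.

2. *Work on single instances.* Charge the short search, the setup of the long search, and the cut to the pieces of the step. A tiny piece $X$, or a piece added to $F$, is charged $O(|X|)$, including any erasure. Each vertex is in such a piece at most once. Any other piece is charged $O(k_0)$. There are at most $n/k_1$ of those per generation, so they cost $O(\lambda nk_0/k_1)=O(n)$.

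3. *Surcharges.* The out-degree of a vertex within its part never rises, even across generations. So the proof of Lemma 8 bounds the surcharges of all later probes by $O(n)$. The first probes of an instance have surcharges $O(\lambda^3\log k_0)=O(\lambda^4)$, which also covers starting and ending it. There are at most $\lambda n/k_1$ instances in total, so this costs $O(n)$.

4. *Joint rounds.* For each piece $X$, an instance waits $O(|X|/\sigma)$ rounds, counting both the long search and the erasure. Its pieces are disjoint, so it waits $O(m/\sigma)$ rounds in all. Every unfinished instance waits in every joint round. Generation $m$ therefore has $O(m/\sigma)$ joint rounds, which cost $O(m)$ operations. Initializing its counters costs $O(m+\lambda^2)$. The sum over all generations is $O(n)$.

5. *Inspections.* By the same bound on waiting, there are $O(n/\sigma)$ inspections per generation. This is $O(n)$ in total.

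6. *Final phase.* Each iteration removes a vertex from every nonempty part, so there are at most $k_1$ iterations. Apart from trimming, each takes $O(k_1+\lambda^3)$ operations. The total is polylogarithmic.

Building $\prec$ and applying Corollary 10 add $O(n+d)$ operations. ∎

*Symbolic space.* The instances, the parts stored for the next generation, and the parts stored for the final phase are each represented by one equivalence relation. The state of an instance consists of $O(\log n)$ subsets of that instance, where a flag is stored as the empty or the full subset. Instances are disjoint, so one vertex set holds the corresponding subsets of all of them. An instance accesses its share by intersecting with its $J$-class. We thus hold $O(1)$ relations and $O(\log n)$ vertex sets, and Section 4.4 applies.

**Theorem 13.** The almost-sure winning set of a parity objective with $d$ priorities in an MDP with $n$ vertices can be computed deterministically with $O(n+d)$ symbolic operations and $O(1)$ symbolic space.

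## 6 Lower Bound

Chatterjee, Dvořák, Henzinger and Loitzenbauer [5] proved linear lower bounds for algorithms that handle vertex sets only. We use their graphs, with a direct argument that also covers relations.

**Theorem 14.** Every deterministic symbolic algorithm for the MEC decomposition, or for almost-sure parity with two priorities, needs more than $\lfloor n/2\rfloor-3$ operations on some input. This holds even without random vertices, and with unbounded space.

*Proof.* Let $G_0$ have player-1 vertices $v_1,\dots,v_n$, the edges $(v_i,v_j)$ for all $i<j$, and the edge $(v_n,v_{n-1})$. Let $G_1$ also have the edge $(v_{c+1},v_c)$, where $c=\lfloor n/2\rfloor$. Give $v_{n-1}$ and $v_n$ priority 1, and all other vertices priority 0. The two graphs have different MECs and different winning sets.

Run the algorithm on both graphs, and let Pick return the vertex of least index. Let $M_t=\{v_{t+1},\dots,v_{n-2-t}\}$. For $t\le\lfloor n/2\rfloor-3$, this interval contains $v_c$ and $v_{c+1}$. We claim that after $t$ operations, with $M=M_t$, both runs have received the same answers, no vertex of $M$ has been picked, and the following hold.

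1. Each vertex set is the same in both runs, and contains all or none of $M$.
2. Each relation is the same in both runs outside $M\times M$. For $x\notin M$, it contains all or none of $\{x\}\times M$, and all or none of $M\times\{x\}$.
3. On $M\times M$, each relation is empty, full, equal to the respective edge set, or equal to its complement. The same case applies in both runs.

These properties hold initially. They survive removing the two ends of $M$, and they are preserved by $\cup,\cap,\setminus,\times$. They imply that tests and cardinalities agree in both runs.

Pick returns the same vertex in both runs, and this vertex lies outside $M$ or is the first vertex of $M$. Finally, in both graphs, every inner vertex of $M$ has a successor, a predecessor, a non-successor and a non-predecessor in $M$. The extra edge of $G_1$ joins inner vertices. So Pre and Post give the same result in both runs, and this result is uniform on $M_{t+1}$.

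This proves the claim. An algorithm that stops within $\lfloor n/2\rfloor-3$ operations thus gives the same output on both graphs, and is wrong on one of them. ∎

## 7 Conclusion

In the symbolic model of [6, 16], the MEC decomposition takes $\Theta(n)$ deterministic operations, and so does almost-sure parity with $2\le d=O(n)$ priorities. Constant symbolic space suffices for both.

Our bounds count operations and sets. They say nothing about the size of the decision diagrams that represent the auxiliary relations, and we have not optimized the constants. It remains open whether the deterministic linear bounds can be achieved using only vertex sets and the unmodified edge relation.
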